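\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\veps}{\varepsilon}
\newcommand{\Dh}{\hat\Delta}
\newcommand{\Gm}{\mathcal{G}}
\newcommand{\Gt}{\widetilde{\mathcal{G}}}
\newcommand{\gE}{\gamma_{\mathrm E}}
\newcommand{\xb}{\bar x}
\newcommand{\zb}{\bar z}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\textbf{Monodromy Defects in the Wess-Zumino Model\\ at Two Loops}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the two-point function of chiral fields near a half-BPS monodromy defect of the critical Wess-Zumino model through order $\veps^2$, one order beyond the result of Gimenez-Grau and Liendo. The main tool is a superconformal Ward identity that turns the Dyson equation of the auxiliary field into a closed equation for the scalar correlator. We solve it for the $\mathbb Z_3$ defects of the one-field model, and for continuous families of defects in the $XYZ$ model and its matrix versions. The correlator is given as an explicit series, and the leading transverse-twist dimensions as finite sums of harmonic numbers. Some of these dimensions are fixed to all orders, which corrects one of the known first-order values. For generic monodromy the one-field defect is not supersymmetric, and we obtain its first-order correlator as well.
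\end{abstract}

\tableofcontents

\section{Introduction and summary}

Every global symmetry of a conformal field theory comes with codimension-two defects, around which charged operators fail to be single-valued. These monodromy defects have been studied in the Ising model \cite{Billo:2013,Gaiotto:2013}, in the $O(N)$ model \cite{Soderberg,Giombi}, in free theories \cite{Bianchi:2021}, and recently on the fuzzy sphere \cite{Qian,Tang}. In supersymmetric theories some of their properties are known exactly \cite{Drukker,Bianchi:2019,Arav}, but much less is known about their unprotected spectrum.

The simplest interacting example with four supercharges is the Wess-Zumino model with superpotential $\Phi^3$ in $d=4-\veps$ dimensions. The defect is defined by
\begin{equation}
\phi(r,\theta+2\pi,\vec y)=e^{2\pi i a}\phi(r,\theta,\vec y)\,,\qquad 0<a<1\,,
\end{equation}
so the defect operators in the expansion of $\phi$ have transverse spin $s\in a+\mathbb Z$. Gimenez-Grau and Liendo \cite{GGL} computed $\langle\phi\bar\phi\rangle$ to order $\veps$ with the Lorentzian inversion formula \cite{Lemos}.\footnote{Their angle has the opposite orientation to ours. Their spin $s$ is the same as ours, and their monodromy parameter is $v=1-a$.} To our knowledge this is still the highest order available. The closest later work is that of Cuomo and Sharon \cite{Cuomo}, whose analysis of the $XYZ$ model concerns vortex defects with a nonzero scalar profile.

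In this paper we go to order $\veps^2$. The inversion formula would need two-loop data for infinitely many bulk operators, so we take another route. In section \ref{sec:defects} we derive a Ward identity that expresses the two-point function of the auxiliary field $F$ in terms of $\langle\phi\bar\phi\rangle$. In section \ref{sec:dyson} we show that, through two loops, the self-energy of $F$ is the square of the exact scalar correlator. Together these give a closed equation, which we solve in section \ref{sec:solution}. The resulting correlator is \eqref{eq:full}, with the series \eqref{eq:K} evaluated on the data \eqref{eq:lead1} and \eqref{eq:sub1}.

The leading transverse-twist dimensions take a simple form. For $s\ge-2a$ they are protected:
\begin{equation}\label{eq:intro-exact}
\Dh_s=\frac{d-2}{2}+\Big|s+\frac\veps6\Big|\qquad\text{to all orders in }\veps\,.
\end{equation}
The remaining spins are $s=-t$, with $t=2a+L$ and $L=1,2,\dots$, and for them
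\begin{equation}\label{eq:intro-main}
\begin{split}
\Dh_{-t}={}&\frac{d-1}{3}+t-\frac{2a}{3t}\,\veps\\
&+\frac{\veps^2}{9t}\sum_{m=0}^{L-1}\Big[\frac{a}{t^2}+E_{-a}(t)+2E_a(a+m)+2\big(H_t-H_{a+m}-1\big)\Big]+O(\veps^3)\,.
\end{split}
\end{equation}
Here $H_t$ is the analytically continued harmonic number, and
\begin{equation}\label{eq:E}
E_b(t)=\frac{(t+b)(H_{t+b}-H_t)-bH_b}{t}\,.
\end{equation}
We derive these formulas for a larger class of models, including the $XYZ$ model, whose half-BPS defects have two continuous parameters. The general versions are \eqref{eq:protected} and \eqref{eq:main}.

Our analysis also amends the first-order results of \cite{GGL} in two ways. First, the defect of the one-field model is supersymmetric only for $v=1/3$ and $v=2/3$. For other $v$ the formulas of \cite{GGL} do not describe the $U(1)_R$ defect, and we give the correlator that does in section \ref{sec:generic}. Second, at the two supersymmetric values we recover the defect data of \cite{GGL} for every spin except $s=-1/3$ at $v=1/3$. There the anomalous dimension is $-\veps/3$ rather than $-4\veps/3$.

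Several of our tools are borrowed. Skeleton equations at a fixed point are classical \cite{Vasiliev}, and their melonic form has been used for supersymmetric tensor models \cite{Popov} and for defects \cite{PopovWang}. Inverting a self-energy by harmonic analysis, and reading a spectrum from its zeros, is familiar from large-$N$ theories with a boundary or in AdS \cite{McAvity,Carmi}. The new step is the Ward identity \eqref{eq:ward}, which reduces the problem to one scalar function.

We work throughout in perturbation theory, and continue supersymmetry to non-integer $d$ by dimensional reduction, as in \cite{Bobev,GGL}.

\section{Wess-Zumino: Half-BPS monodromy defects}
\label{sec:defects}

\subsection{Generalities}

We consider the superpotentials
\begin{equation}
\mathcal W=\frac g6\,\Phi^3\qquad\text{and}\qquad \mathcal W=g\tr(\Phi_1\Phi_2\Phi_3)\,.
\end{equation}
In the second, $\Phi_i$ is an $N_j\times N_k$ matrix, where $(i,j,k)$ always denotes a cyclic permutation of $(1,2,3)$. The case $N_1=N_2=N_3=1$ is the $XYZ$ model. The unitary flavor symmetries make every propagator proportional to the identity in the matrix indices, which we suppress. Formulas for the one-field model follow by identifying the three labels.

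At the fixed point the superpotential has dimension $d-1$, so the chiral fields have
\begin{equation}\label{eq:dims}
\Delta_i=h+\gamma_i\,,\qquad h\equiv\frac{d-2}{2}\,,\qquad \gamma_1+\gamma_2+\gamma_3=\frac\veps2\,.
\end{equation}
At one loop $\gamma=g^2/32\pi^2$ in the first model and $\gamma_i=N_ig^2/16\pi^2$ in the second. We express all results through the exact $\gamma_i$, which equal $\veps/6$ in the one-field and $XYZ$ models. All these theories have an $R$-symmetry under which $(\phi_i,\psi_i,F_i)$ have charges $(\frac23,-\frac13,-\frac43)$.

A supercharge can survive only if the supercurrent is single-valued. This is the known condition that, without a conical singularity, a BPS defect carries no $R$-symmetry monodromy \cite{Arav,Cuomo}. The fields $\phi_i$ and $\psi_i$ must therefore acquire the same phase $e^{2\pi ia_i}$, and single-valuedness of the Yukawa coupling requires
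\begin{equation}
a_1+a_2+a_3\in\mathbb Z\,.
\end{equation}
We take $0<a_i<1$. In the one-field model this leaves $a=1/3$ and $a=2/3$. When discussing the field $\phi_i$ we write
\begin{equation}
A=a_j+a_k\,,
\end{equation}
so that $s+A$ is an integer for every transverse spin $s\in a_i+\mathbb Z$.

\subsection{Free theory defect}
\label{sec:free}

Let $z=x^1+ix^2=re^{i\theta}$. We expand around the free defect in which the scalar is regular, with lowest modes $z^a$ and $\zb^{1-a}$. The preserved supercharges are generated by a constant spinor $\bar\zeta_1$ with $(\sigma^1+i\sigma^2)\bar\zeta_1=0$, and by its conjugate. The variation $\sigma^\mu\bar\zeta_1\partial_\mu\phi$ of the fermion contains $\partial_{\zb}\phi$ but not $\partial_z\phi$. Supersymmetry thus selects the fermion boundary condition that allows $\zb^{-a}$ and forbids $z^{a-1}$; see \cite{Bianchi:2019,Bianchi:2021} for these boundary conditions.

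In $d=4$ the elementary defect modes are then
\begin{equation}\label{eq:modes}
\begin{array}{c|ccc}
&\Dh&s&\hat\ell\\\hline
\phi&1+|s|&a+\mathbb Z&0\\
\psi&\frac32+a+n&a+\frac12+n&-\frac12\\
\psi&\frac32-a+n&a-\frac12-n&+\frac12
\end{array}
\end{equation}
where $n\ge0$ and $\hat\ell$ is the spin parallel to the defect. The conjugate modes have opposite $s$ and the same $\hat\ell$.

Every mode has $\Dh+\hat\ell>1$. It also has $\Dh+\hat\ell-|s|\ge\frac12$, with equality only in the second row. A parallel derivative adds $0$ or $2$ to $\Dh+\hat\ell$. Hence a defect scalar built from $m\ge2$ modes obeys
\begin{equation}\label{eq:bounds}
\Dh>m\,,\qquad \Dh-|s|>1\,.
\end{equation}
Equality in the second bound would need two modes with $\hat\ell=-\frac12$ and only derivatives with $\hat\ell=-1$, which cannot form a scalar.

The first bound excludes neutral scalars with $\Dh\le2$. No defect coupling is therefore generated, and the defect stays superconformal at the bulk fixed point. The second bound shows that, for each $s$, a single operator with $\Dh\simeq1+|s|$ appears in $\phi_i$. We call it the leading operator.

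\subsection{Conformal blocks and spectral transform}

It is convenient to Weyl-map to $H^{d-1}\times S^1$ \cite{Giombi}. Let $\rho$ be the geodesic distance on $H^{d-1}$ and $\theta=\theta_1-\theta_2$. For unit-normalized fields the defect-channel expansion is \cite{Billo:2016}
\begin{equation}
\langle\phi_i(x_1)\bar\phi_i(x_2)\rangle=\frac{\Gm_i(\rho,\theta)}{(r_1r_2)^{\Delta_i}}\,,\qquad
\Gm_i=\sum_{s,w}\mu_{w,s}\,e^{is\theta}f_w(\rho)\,,
\end{equation}
where an operator of dimension $\Dh=h+w$ has the block
\begin{equation}\label{eq:block}
f_w(\rho)=e^{-(h+w)\rho}\,{}_2F_1\big(h+w,h;1+w;e^{-2\rho}\big)\,.
\end{equation}

An invariant kernel $\Gm$ acts by convolution on $e^{is\theta}$ times an eigenfunction of the Laplacian $\nabla_H^2$ with eigenvalue $u^2-h^2$. We denote the resulting eigenvalue by $4\pi^{d/2}\Gt(u,s)$. It is defined for imaginary $u$ and continued meromorphically.

We need two standard properties. The block $f_w$ is $2\pi^h\Gamma(1+w)/\Gamma(h+w)$ times the propagator on $H^{d-1}$, so
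\begin{equation}\label{eq:T1}
e^{is\theta}f_w\ \longmapsto\ \frac{\Gamma(1+w)}{\Gamma(h+w)}\,\frac1{w^2-u^2}\,.
\end{equation}
Large imaginary $u$ probes short distances, where the flat Fourier transform applies:
\begin{equation}\label{eq:T2}
\Gm\simeq(\rho^2+\theta^2)^{-\Delta}\quad\Longrightarrow\quad
\Gt\simeq\frac{\Gamma(\frac d2-\Delta)}{4\Gamma(\Delta)}\Big(-\frac{u^2}{4}\Big)^{\Delta-\frac d2}\,.
\end{equation}
We trade the OPE coefficients for residues $Z$, defined by
\begin{equation}\label{eq:Z}
\Gt_i(u,s)=C_i\sum_w\frac{Z_{w,s}}{w^2-u^2}\,,\qquad
\mu_{w,s}=C_i\,\frac{\Gamma(h+w)}{\Gamma(1+w)}\,Z_{w,s}\,,\qquad
C_i=\frac{\Gamma(1-\gamma_i)}{\Gamma(\Delta_i)}\,.
\end{equation}
The free defect has one term for each spin, with $w=|s|$ and $Z=1$.

\subsection{Superconformal Ward identity}

Commuting the supercharge of $\bar\zeta_1$ with a special conformal generator along the defect gives a second preserved charge. Its spinor is $\bar\zeta_2=x^\mu\bar\sigma_\mu\eta$, with $\eta\propto\sigma_3\bar\zeta_1$. The condition on $\bar\zeta_1$ makes the vector $n^\mu=\bar\zeta_1\bar\sigma^\mu\eta$ proportional to $(1,i,\vec0)$, and we normalize it so that $n\cdot x=z$.

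Up to constant rescalings of $\psi$ and $F$, a chiral multiplet of dimension $\Delta=h+\gamma$ transforms as
\begin{equation}
\delta_1F=\bar\zeta_1\bar\sigma^\mu\partial_\mu\psi\,,\qquad
\delta_2\psi=\sigma^\mu\bar\zeta_2\,\partial_\mu\phi+2\Delta\,\eta\,\phi\,,\qquad
\delta_2\bar\phi=\bar\zeta_2\bar\psi\,,\qquad
\delta_1\bar\psi=\bar\zeta_1\bar F\,.
\end{equation}
Using $\bar\sigma^\mu\sigma^\nu\bar\sigma_\mu=(2-d)\bar\sigma^\nu$ we find
\begin{equation}
\delta_2\delta_1F=\big[z\,\Box+(2\Delta+2-d)\,n\cdot\partial\big]\phi=(z\,\Box+4\gamma\,\partial_{\zb})\phi\,,\qquad
\delta_1\delta_2\bar\phi\propto z\bar F\,.
\end{equation}
Both variations leave the defect invariant, so they can be moved from one operator to the other in $\langle\delta_2\delta_1F(x_1)\,\bar\phi(x_2)\rangle$. This gives
\begin{equation}\label{eq:ward}
z_2\,\langle F(x_1)\bar F(x_2)\rangle\ \propto\ \big(z_1\Box_1+4\gamma\,\partial_{\zb_1}\big)\langle\phi(x_1)\bar\phi(x_2)\rangle\,.
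\end{equation}
The constant of proportionality will not matter. Without a defect the right side is $4\gamma\Delta\,z_2/|x_{12}|^{2\Delta+2}$, as it should be. At coincident points both sides are defined by analytic continuation. A contact term would require a bulk operator of dimension $2\gamma$, and there is none.

On a function $r^{-\Delta}e^{is\theta}f(r,\vec y)$ one has
\begin{equation}
r^2\Big(\Box+\frac{4\gamma}{z}\,\partial_{\zb}\Big)r^{-\Delta}e^{is\theta}f
=r^{-\Delta}e^{is\theta}\big[\nabla^2_H+h^2-(s+\gamma)^2\big]f\,,
\end{equation}
where $\nabla_H^2=(r\partial_r)^2-2h\,r\partial_r+r^2\partial_{\vec y}^2$. The leftover factor $z_1/z_2$ raises the spin by one. For $\Gm_F=(r_1r_2)^{\Delta+1}\langle F\bar F\rangle$ the Ward identity is therefore algebraic:
\begin{equation}\label{eq:ward2}
\Gt_F(u,s+1)\ \propto\ \big[(s+\gamma)^2-u^2\big]\,\Gt(u,s)\,.
\end{equation}

\subsection{Protected operators}

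Suppose that the leading operator of spin $s$ in $\phi_i$ has $w\neq|s+\gamma_i|$. By \eqref{eq:ward2}, $F_i$ then contains a defect scalar of the same dimension and spin $s+1$. As $\veps\to0$ it becomes a free operator with $\Dh=1+|s|$ and $R$-charge $-\frac43$, which must contain at least two modes.

For $s>0$ this violates the second bound in \eqref{eq:bounds}. For $-A\le s<0$ we have $\Dh<3$, so the first bound leaves exactly two modes. The charges force them to be conjugates of a mode of $\phi_j$ and a mode of $\phi_k$, with spins satisfying $s_1+s_2=-s-1$. Their dimension is at least $2+|s_1|+|s_2|$, and it must equal $1+|s|=2+s_1+s_2$. Both spins are then positive, so $-s-1\ge A$, which is a contradiction. We conclude that
\begin{equation}\label{eq:protected}
\Dh_s=h+|s+\gamma_i|\qquad\text{for } s\ge-A\,,\quad\text{to all orders in }\veps\,.
\end{equation}

For $s>0$ this is the usual dimension $\Delta_i+s$ of a chiral defect operator. The range also contains one or two negative spins, and $s=a_i-1$ is always among them. That mode is the superpartner of the lightest fermion, whose dimension is thus $h-\gamma_i-a_i+\frac12$. The conjugate fermion times the chiral mode $s=a_i$ has dimension $d-\frac32$, the value required for the superprimary of the displacement multiplet.

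\section{Wess-Zumino: Dyson equation}
\label{sec:dyson}

\subsection{Derivation}

The $R$-symmetry prevents $F_i$ from mixing with the scalars, so its exact propagator is $-(1+\Sigma_i)^{-1}$, with $\Sigma_i$ the self-energy. At the infrared fixed point $\Sigma_i$ scales as $|p|^{-2\gamma_i}$ and the bare term drops out. Thus $\Gt_{F_i}\widetilde\Sigma_i$ is a constant, and \eqref{eq:ward2} gives the exact relation
\begin{equation}\label{eq:dyson}
\Gt_i(u,s)=\frac{C_i}{\big[(s+\gamma_i)^2-u^2\big]K_i(u,s)}\,,\qquad K_i(u,s)\propto\widetilde\Sigma_i(u,s+1)\,.
\end{equation}
The normalization follows from \eqref{eq:T2}:
\begin{equation}\label{eq:Kasym}
K_i(u,s)\simeq(-u^2/4)^{-\gamma_i}\qquad\text{as }u\to i\infty\,.
\end{equation}

We now expand $\Sigma_i$ in skeleton graphs with exact propagators. By the $R$-symmetry, every propagator joins a chiral vertex to an antichiral one. Closing the external legs therefore gives a bipartite cubic graph that is two-particle irreducible. There is one such graph with two vertices. There is none with four, because the tetrahedron is not bipartite. The next is $K_{3,3}$, with six vertices, which is the nonplanar graph of the three-loop anomalous dimension \cite{Abbott}.

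The field $F_i$ couples only through $F_i\phi_j\phi_k$, so the two-vertex graph is the product of two scalar correlators. The other skeletons have no subdivergences, since the superpotential is not renormalized \cite{Grisaru} and no defect counterterm exists. As $g^2=O(\veps)$, they are $O(\veps^3)$ at separated points. In the hyperbolic frame we can thus write
\begin{equation}
\Sigma_i(x_1,x_2)=\lambda_i\,(\Gm_j\Gm_k)(x_2,x_1)+\Sigma_i'(x_1,x_2)\,,\qquad \lambda_i=O(\veps)\,,\quad\Sigma_i'=O(\veps^3)\,.
\end{equation}
We choose $\lambda_i$ so that the first term carries the entire leading singularity.

Since $\frac d2-\Delta_j-\Delta_k=\gamma_i$, the transform of the first term is enhanced by $\Gamma(\gamma_i)$ and is of order one. The singularity of $\Sigma_i'$ comes from bulk operators of dimension at least $2+O(\veps)$. It is at most $|x_{12}|^{-2}$ times logarithms, which is integrable, so the transform of $\Sigma_i'$ remains $O(\veps^3)$. Therefore
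\begin{equation}\label{eq:melon}
K_i(u,s)=\frac{4\Gamma(\Delta_j+\Delta_k)}{\Gamma(\gamma_i)}\,\widetilde{\Gm_j\Gm_k}(u,-s-1)+O(\veps^3)\,.
\end{equation}
Equations \eqref{eq:dyson} and \eqref{eq:melon} close on the scalar correlators.

\subsection{Expansion in defect blocks}

Let $\alpha$ and $\beta$ label the defect operators in $\phi_j$ and $\phi_k$. The product of their blocks is a sum of blocks with
\begin{equation}\label{eq:wsum}
w=w_\alpha+w_\beta+h+2n\,,\qquad n=0,1,\dots
\end{equation}
Each of these contributes a pole to $K_i$. We compute the residues in appendix \ref{app:product}, and the sum over poles in appendix \ref{app:sum}. The result is
\begin{equation}\label{eq:K}
K_i(u,s)=\lim_{W\to\infty}\Bigg\{\frac{\sin\pi\gamma_i}{\pi\gamma_i}\Big(\frac W2\Big)^{-2\gamma_i}
+4\gamma_i\!\!\sum_{\substack{s_\alpha+s_\beta=-s-1\\ n\ge0,\ w<W}}\!\!
Z_\alpha Z_\beta\,\frac{1-\gamma_i+\frac\veps2Q_n}{w^2-u^2}\Bigg\}+O(\veps^3)\,,
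\end{equation}
where, with $\gE$ Euler's constant,
\begin{equation}\label{eq:Q}
Q_n=H_{w-1}+H_w-H_n-H_{n+w_\alpha}-H_{n+w_\beta}-H_{n+w_\alpha+w_\beta}+2\gE-1\,.
\end{equation}
The expansion in $\veps$ is done before the limit, and the cutoff refers to the zeroth-order value of $w$. Because of the prefactor $4\gamma_i$, free data determine $K_i$ to first order, and first-order data determine it to second order.

\section{Wess-Zumino: The $\veps$--expansion}
\label{sec:solution}

\subsection{First order}

The answer depends on the sign of $s+A$. We treat both cases together by defining
\begin{equation}\label{eq:branches}
(t,b,b')=\begin{cases}(s,\,a_j,\,a_k)&\text{for } s>-A\,,\\ (-s,\,-a_j,\,-a_k)&\text{for } s\le-A\,,\end{cases}
\qquad L=t+b+b'=|s+A|\,.
\end{equation}

With free data, the poles in \eqref{eq:K} lie at $w=|s_\alpha|+|s_\beta|+1+2n$. Here $s_\alpha=a_j+m$ and $s_\beta=a_k+m'$, with integers satisfying $m+m'=-s-A-1$. For $s\le-A$ there are $L$ pairs with both spins positive and none with both negative, and they give $w=t,t+2,\dots$. For $s>-A$ there are $L$ pairs with both spins negative and none with both positive, and they give $w=t+2,t+4,\dots$. In either case, the pairs of opposite sign give $w=t+2(l+n+b)$ and $w=t+2(l+n+b')$ with $l\ge1$.

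Apart from the pole at $w=t$, the poles are thus at $w=t+2y$ with multiplicity $M$, where
\begin{equation}\label{eq:families}
(y,M)=(n,L)\,,\quad(n+b,\,n)\,,\quad(n+b',\,n)\,,\qquad n=1,2,\dots
\end{equation}
Writing $w^2-u^2=4(y+\frac{t+u}2)(y+\frac{t-u}2)$ and using partial fractions, we obtain
\begin{equation}\label{eq:K1}
\begin{split}
K_i&=1+\gamma_i\Big[\frac{4L}{t^2-u^2}\,\Theta+k(u)\Big]+O(\veps^2)\,,\\
k(u)&=2\gE+\frac{\chi(\frac{t+u}2)-\chi(\frac{t-u}2)}{u}\,,\\
\chi(y)&=LH_y-(y+b)H_{y+b}-(y+b')H_{y+b'}\,,
\end{split}
\end{equation}
where $\Theta=1$ for $s\le-A$ and $\Theta=0$ otherwise. In particular
\begin{equation}
k(\pm t)=2\gE-H_t-E_b(t)-E_{b'}(t)\,.
\end{equation}
The defect data are the poles and residues of \eqref{eq:dyson}.

\paragraph{Leading transverse-twist family:} Near $u=|s|$ we find
\begin{equation}\label{eq:lead1}
w=\begin{cases}|s+\gamma_i|&\text{for } s>-A\,,\\ t-\gamma_i+2\gamma_iL/t&\text{for } s\le-A\,,\end{cases}
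\qquad Z=1+\gamma_i\big[H_t-2\gE+E_b(t)+E_{b'}(t)\big]\,,
\end{equation}
up to $O(\veps^2)$. By \eqref{eq:Z} this means $\mu=1+(\Delta_i-1)H_t+\gamma_i[E_b(t)+E_{b'}(t)]$ whenever $t>0$.

\paragraph{Subleading transverse-twist families:} Each pole in \eqref{eq:families} is accompanied by a nearby zero of $K_i$, which gives
\begin{equation}\label{eq:sub1}
w=t+2y+O(\veps)\,,\qquad Z=\frac{\gamma_iM}{y(y+t)}+O(\veps^2)\,.
\end{equation}

Setting $\gamma_i=\veps/6$ and $a_j=a_k=1-v$ reproduces the three families of \cite{GGL}.\footnote{The fractional-twist coefficients printed there are understood to carry a factor of $\veps$.} The one difference is that the two branches meet at $s=-A$ and not at $s=0$. In the one-field model this affects only the spin $s=-1/3$ at $a=2/3$. Its leading operator has $\Dh=\Delta_\phi+\frac13-\frac\veps3$, as \eqref{eq:protected} demands, whereas the negative-spin formula of \cite{GGL} gives $\Delta_\phi+\frac13-\frac{4\veps}3$. An inversion formula leaves room for low-spin exceptions of this kind.

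\subsection{Second order}

We now insert \eqref{eq:lead1} and \eqref{eq:sub1}, for the fields $\phi_j$ and $\phi_k$, into \eqref{eq:K}. Pairs of leading operators enter with their first-order corrections. Pairs with one subleading operator enter at lowest order, and pairs with two do not contribute. Every term in the series is then explicit, and the two-point function through $O(\veps^2)$ is
\begin{equation}\label{eq:full}
\Gm_i(\rho,\theta)=-C_i\sum_{s\in a_i+\mathbb Z}e^{is\theta}\sum_{w>0}\ \Res_{u=w}\
\frac{\Gamma(h+u)}{\Gamma(1+u)}\,\frac{2u\,f_u(\rho)}{\big[(s+\gamma_i)^2-u^2\big]K_i(u,s)}\,.
\end{equation}
We have not resummed this expression into special functions. The dimensions, however, involve only finite sums.

\paragraph{Leading transverse-twist family:} In view of \eqref{eq:protected}, it remains to treat $s=-t$ with $t=A+L$ and $L\ge1$. The only terms of \eqref{eq:K} that are singular near $u=t$ have $n=0$ and two leading operators of positive spin,
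\begin{equation}
s_\alpha=a_j+m\,,\qquad s_\beta=a_k+L-1-m\,,\qquad m=0,\dots,L-1\,.
\end{equation}
Both operators are protected. By \eqref{eq:dims} and \eqref{eq:wsum}, all these terms have their pole at exactly $w=t-\gamma_i$. Hence
\begin{equation}
K_i=\frac{R}{(t-\gamma_i)^2-u^2}+K_{\rm reg}(u)\,,\qquad K_{\rm reg}(u)=1+\gamma_ik(u)+O(\veps^2)\,,
\end{equation}
with
\begin{equation}
R=4\gamma_i\sum_{m=0}^{L-1}Z_\alpha Z_\beta\Big[1-\gamma_i+\frac\veps2\big(H_t-H_{s_\alpha}-H_{s_\beta}+2\gE-1\big)\Big]+O(\veps^3)\,.
\end{equation}
This pole cancels the explicit zero in the denominator of \eqref{eq:dyson}:
\begin{equation}\label{eq:inverse}
\frac{C_i}{\Gt_i(u,-t)}=\big[(t-\gamma_i)^2-u^2\big]K_{\rm reg}(u)+R+O(\veps^3)\,.
\end{equation}

We need the zero of \eqref{eq:inverse}, which lies within $O(\veps)$ of $t$, so we must check that the omitted terms are not singular there. By section \ref{sec:free}, the exact $\Gt_i$ has a single pole near $u=t$, with residue of order one. Its inverse is then regular near $u=t$ at every order in $\veps$, and the error in \eqref{eq:inverse} is uniform. The zero is therefore at
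\begin{equation}
w^2=(t-\gamma_i)^2+R\,\big[1-\gamma_ik(t)\big]+O(\veps^3)\,.
\end{equation}

We substitute $Z_\alpha$ and $Z_\beta$ from \eqref{eq:lead1}. Euler's constant cancels by \eqref{eq:dims}, and we obtain $w^2=(t-\gamma_i)^2+4\gamma_i(L+X)+O(\veps^3)$, where
\begin{equation}\label{eq:X}
\begin{split}
X=\sum_{m=0}^{L-1}\Big\{&(\gamma_i+\gamma_k)\big(H_t-H_{a_j+m}-1\big)+\gamma_i\,E_{-a_j}(t)\\
&+\gamma_j\big[E_{a_i}(a_j+m)+E_{a_k}(a_j+m)\big]\Big\}+(j\leftrightarrow k)\,.
\end{split}
\end{equation}
Taking the square root gives the two-loop dimension:
\begin{equation}\label{eq:main}
\boxed{\ \Dh_{-t}=\Delta_i+t-\frac{2\gamma_iA}{t}+\frac{2\gamma_i^2AL}{t^3}+\frac{2\gamma_iX}{t}+O(\veps^3)\,.\ }
\end{equation}

For the one-field model this is \eqref{eq:intro-main}. The lowest unprotected leading operators of the defects with $a=1/3$ and $a=2/3$ have, respectively,
\begin{equation}
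\begin{split}
\Dh_{-5/3}&=\frac83-\frac{7}{15}\,\veps+\Big(\frac{7\sqrt3\,\pi+9\log3}{50}-\frac{359}{375}\Big)\veps^2+O(\veps^3)\,,\\
\Dh_{-7/3}&=\frac{10}3-\frac{11}{21}\,\veps+\Big(\frac{1567}{4116}-\frac{5\sqrt3\,\pi-6\log3}{49}\Big)\veps^2+O(\veps^3)\,.
\end{split}
\end{equation}
The second-order coefficients are approximately $0.0022$ and $-0.040$. Setting $\veps=1$ gives the estimates $2.20$ and $2.77$.

The OPE coefficients through $O(\veps^2)$ follow from \eqref{eq:Z}. For $s\ge-A$ one has $Z^{-1}=K_i(w,s)$, and for the other spins $Z^{-1}=K_{\rm reg}(w)+2\gamma_i^2L\,k'(t)/t$. These involve the full series \eqref{eq:K}.

\paragraph{Subleading transverse-twist families:} These operators are in general degenerate, and the $O(\veps^2)$ correlator fixes their dimensions averaged with weight $Z$. Suppose that $M$ pairs of leading operators in \eqref{eq:K} have poles at $w_0+\delta_p$, with $\delta_p=O(\veps)$ and $w_0=t+2y$. Then $1/K_i$ has the simple pole $-4\gamma_iM/(w_0^2-u^2)$ at first order. At second order it has the double pole
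\begin{equation}
\frac{8\gamma_iw_0\sum_p\delta_p+16\gamma_i^2M^2}{(w_0^2-u^2)^2}\,.
\end{equation}
Comparing the two gives
\begin{equation}
\langle\Dh\rangle=h+w_0+\frac1M\sum_p\delta_p+\frac{2\gamma_iM}{w_0}
\end{equation}
to first order. The $\delta_p$ are read from \eqref{eq:wsum} and \eqref{eq:lead1}. For example, the family $y=n$ at $s<-A$ has $\delta_p=-\gamma_i$ and $M=L$.

\subsection{Checks}

We test the second-order term of \eqref{eq:main} in two limits, by arguments that do not use the Dyson equation.

\paragraph{Large transverse spin:} Consider the one-field model, in the cross ratios $x=e^{-\rho-i\theta}$ and $\xb=e^{-\rho+i\theta}$. Large $t$ is governed by the limit $x\to1$, where the bulk channel is dominated by the identity and the twist-two supermultiplets. According to \cite{GGL}, the blocks of the latter reduce to $(1-x)^{\Delta_\phi+\eta_\ell/2}\kappa_\ell(\xi)$, with $\xi=1-\xb$ and
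\begin{equation}
\kappa_\ell(\xi)=\xi^{\ell+1}{}_2F_1(\ell+1,\ell+2;2\ell+3;\xi)\,,\qquad
\eta_\ell=4\gamma\,\frac{(-1)^\ell}{\ell+1}+O(\veps^2)\,.
\end{equation}
The free correlator fixes their coefficients through $\sum_\ell d_\ell\kappa_\ell=U(\xi)\equiv a-[1-(1-\xi)^a]/\xi$.

Let $\langle\eta^p\rangle$ be the coefficient of $\log\xb$ in $\sum_\ell d_\ell\eta_\ell^p\kappa_\ell$ as $\xb\to0$. The functions $\kappa_\ell$ obey $\xi\partial_\xi[(1-\xi)\xi\partial_\xi\kappa_\ell]=(\ell+1)^2\kappa_\ell$. Integrating this equation gives
\begin{equation}
\langle\eta^2\rangle=-16\gamma^2\int_0^1\frac{d\xi}{\xi}\,U(\xi)=16\gamma^2a(1-H_a)\,.
\end{equation}
Matching powers of $1-x$ to sums over $t$, as in \cite{Lemos}, yields
\begin{equation}
\Dh_{-t}-\Delta_\phi-t\simeq2\Gamma(\Delta_\phi)\Big\langle\frac{t^{-\Delta_\phi-\eta/2}}{\Gamma(-\eta/2)}\Big\rangle\,.
\end{equation}
The first-order result says that $\langle\eta\rangle=4\gamma a$. Since $\Delta_\phi=1-2\gamma$, the second order must contain
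\begin{equation}
\Big(\frac12\langle\eta^2\rangle-2\gamma\langle\eta\rangle\Big)\frac{\log t}{t}=-\frac{2\veps^2}{9}\,aH_a\,\frac{\log t}{t}\,.
\end{equation}
Equation \eqref{eq:intro-main} has exactly this term, because $\sum_mE_a(a+m)\simeq a(1-H_a)\log t$ and $\sum_m(H_t-H_{a+m}-1)\simeq-a\log t$.

\paragraph{Weak monodromy:} Continue \eqref{eq:main} at fixed $L$ to small $a_i$ with $a_1+a_2+a_3=0$. To linear order $E_b(t)=bH_t'$, where $H_t'=dH_t/dt$. Using $\sum_{m<L}H_m=L(H_L-1)$ and $\sum_{m<L}H'_m=H_L+LH'_L$, we find $X=\frac\veps2a_iH_L$. Hence
\begin{equation}\label{eq:linear}
\Dh_{-t}-\Delta_i-t=\frac{2\gamma_ia_i}{L}\Big(1-\frac{\gamma_i}{L}+\frac\veps2H_L\Big)+O(a^2,\veps^3)\,.
\end{equation}

This can be compared with conformal perturbation theory around the trivial defect. The perturbation has two parts. One is a flux coupled to the flavor current, whose effect on a mode of integer spin $s$ is odd in $s$ by reflection symmetry. The other is the integral over the defect of the scalar $J$, of dimension $d-2$, in the current multiplet. Since $\langle\phi_iJ\bar\phi_i\rangle$ depends on the separation of $\phi_i$ and $\bar\phi_i$ through $|x_{12}|^{-2\gamma_i}$, its effect is $c\,(\gamma_i)_{|s|}/(\Delta_i)_{|s|}$ for some constant $c$.

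The modes with $s\ge0$ are chiral and must shift by $a_i$. This fixes $c=a_i$ as well as the odd part, and gives
\begin{equation}
\Dh_{-t}-\Delta_i-t=2a_i\,\frac{(\gamma_i)_L}{(\Delta_i)_L}+O(a^2)\,.
\end{equation}
Its expansion agrees with \eqref{eq:linear} for all $L$ and all $\gamma_i$.

\subsection{Generic monodromy}
\label{sec:generic}

Finally, let $\phi$ and $\psi$ in the one-field model have different monodromies $a$ and $a_\psi$, both in $(0,1)$. The Yukawa coupling requires $a+2a_\psi\in\mathbb Z$. Supersymmetry is broken, but the bounds \eqref{eq:bounds} still hold, so the defect is conformal.

After eliminating $F$, the one-loop self-energy of $\phi$ has two parts. One is a fermion bubble, which depends only on $a_\psi$. The other is a tadpole, given by the free one-point function \cite{Giombi,Bianchi:2021}:
\begin{equation}
g^2\langle\phi\bar\phi\rangle=\frac{g^2a(a-1)}{8\pi^2r^2}=\frac{4\gamma\,a(a-1)}{r^2}\,.
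\end{equation}
Now compare with the field $\phi_1$ of the $XYZ$ model at $(a_1,a_2,a_3)=(a,a_\psi,a_\psi)$. Expressed in terms of $\gamma$, its bubble is the same, while its tadpole is $4\gamma\,a_\psi(a_\psi-1)/r^2$. The complete first-order correlator is therefore given by
\begin{equation}
\frac{C}{\Gt(u,s)}=\big[(s+\gamma)^2-u^2\big]K(u,s)+4\gamma\big[a(a-1)-a_\psi(a_\psi-1)\big]+O(\veps^2)\,,
\end{equation}
where $K$ is \eqref{eq:K1} with $a_j=a_k=a_\psi$.

The $U(1)_R$ twist has $a=1-v$ and $a_\psi=v/2$, for which \eqref{eq:modes} is the least singular fermion boundary condition. Its leading dimensions are
\begin{equation}
\Dh_s=\frac{d-1}{3}+|s|+\frac{\veps}{12|s|}\times\begin{cases}v(3v-2)&\text{for } s>0\\ 3v(v-2)&\text{for } s<0\end{cases}\quad+O(\veps^2)\,.
\end{equation}
They agree with \cite{GGL} at the supersymmetric point $v=2/3$. Elsewhere the positive spins acquire an anomalous dimension.

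\section{Conclusions}

We obtained the chiral two-point function of half-BPS monodromy defects in cubic Wess-Zumino models through order $\veps^2$, and the leading transverse-twist spectrum \eqref{eq:protected} and \eqref{eq:main} in closed form. The dimensions are simple because each unprotected leading operator is a zero of the auxiliary self-energy next to a protected pole, whose residue is a finite sum over chiral modes.

Two extensions suggest themselves. Resumming \eqref{eq:full} near coincident points would give the bulk one-point functions at order $\veps^2$, which we have not extracted. At the next order, the dimensions require one new diagram, the $K_{3,3}$ skeleton, and only its residue at the protected pole.

It would also be interesting to study these defects directly in three dimensions. For the $a=1/3$ line, \eqref{eq:intro-exact} predicts $\Dh_{1/3}=\Dh_{-2/3}=1$, and the estimate $\Dh_{-5/3}\approx2.20$ changes very little between first and second order.

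\appendix

\section{Appendix}

\subsection{Products of defect blocks}
\label{app:product}

The decomposition of a product of two AdS propagators is known in any dimension \cite{Fitzpatrick}. We need it only to first order in $\veps$, where it has a short derivation. With $q=e^{-2\rho}$, Euler's transformation of \eqref{eq:block} gives
\begin{equation}
f_w=\frac{e^{-(h+w)\rho}}{(1-q)^h}\Big[1-\frac\veps2\sum_{n\ge1}\frac{q^n}{n+w}+O(\veps^2)\Big]\,.
\end{equation}
Write $f_{w_\alpha}f_{w_\beta}=\sum_nP_nf_w$, with $w$ as in \eqref{eq:wsum}. We cancel one factor of $(1-q)^{-h}$ and expand the other as $\sum_n(1-\frac\veps2H_n)q^n$. The coefficient of $q^n$ reads
\begin{equation}
1-\frac\veps2\big(H_n+H_{n+w_\alpha}-H_{w_\alpha}+H_{n+w_\beta}-H_{w_\beta}\big)
=P_n-\frac\veps2\sum_{l=0}^{n-1}\frac{1}{n+l+w_\alpha+w_\beta+1}\,.
\end{equation}
The last sum equals $H_{w-1}-H_{n+w_\alpha+w_\beta}$ at this order, which determines $P_n$.

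By \eqref{eq:T1} and \eqref{eq:melon}, the coefficient of $1/(w^2-u^2)$ in $K_i$ is
\begin{equation}
\frac{4\Gamma(\Delta_j+\Delta_k)}{\Gamma(\gamma_i)}\,\mu_\alpha\mu_\beta\,P_n\,\frac{\Gamma(1+w)}{\Gamma(h+w)}\,.
\end{equation}
We express $\mu_\alpha$ and $\mu_\beta$ through \eqref{eq:Z} and use, to relative order $\veps$,
\begin{equation}
\frac{\Gamma(1+w)}{\Gamma(h+w)}=1+\frac\veps2(H_w-\gE)\,,\qquad
\frac{\Gamma(\Delta_j+\Delta_k)}{\Gamma(\gamma_i)}\,C_jC_k=\gamma_i\Big[1-\gamma_i+\frac\veps2(\gE-1)\Big]\,.
\end{equation}
The coefficient becomes $4\gamma_iZ_\alpha Z_\beta(1-\gamma_i+\frac\veps2Q_n)$, with $Q_n$ as in \eqref{eq:Q}.

\subsection{Convergence and normalization}
\label{app:sum}

The block expansion of $\Gm_j\Gm_k$ converges for $\rho>0$. The sum over poles can therefore differ from $K_i$ only by a term supported at $\rho=0$, that is, by a polynomial in $u^2$. To establish \eqref{eq:K} it suffices to show that the limit exists and has the behavior \eqref{eq:Kasym}.

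Let $\mathcal N(W)$ be the sum of $Z_\alpha Z_\beta(1-\gamma_i+\frac\veps2Q_n)$ over the terms with $w<W$. At fixed $s$ and large $w=2m$, the spins are $s_\alpha\simeq-s_\beta\simeq\pm\sigma$ with $0<\sigma<m$. The pairs of leading operators have $n\simeq m-\sigma$ and density $2\,d\sigma\,dm$. This zeroth-order count is all that \eqref{eq:K1} requires, so we may use the first-order data in what follows.

At given $\sigma$ and $m$, the relative correction of order $\veps$ has three sources:
\begin{itemize}
\item The leading residues \eqref{eq:lead1} give $(\gamma_j+\gamma_k)(\log\sigma-\gE)$, since $E_b(\sigma)=O(1/\sigma)$.
\item The subleading operators \eqref{eq:sub1} give
\[
(\gamma_j+\gamma_k)\sum_{y=1}^{m-\sigma}\Big(\frac1y+\frac1{y+\sigma}\Big)\simeq(\gamma_j+\gamma_k)\Big[\log\frac{m(m-\sigma)}{\sigma}+\gE\Big]\,.
\]
\item The explicit numerator gives $-\gamma_i+\frac\veps2\big[\log\frac{4}{m^2-\sigma^2}-1\big]$.
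\end{itemize}
The errors in these approximations sum to $O(\log^2m)$ over $\sigma$. The average of the three terms over $0<\sigma<m$ is
\begin{equation}
\Big(\gamma_j+\gamma_k-\frac\veps2\Big)(2\log m-1)-\gamma_i=-2\gamma_i\log m\,.
\end{equation}
Through order $\veps^2$ we therefore have
\begin{equation}
4\gamma_i\,\mathcal N(W)=\frac{\sin\pi\gamma_i}{\pi}\int_0^{W^2}dw^2\,\Big(\frac w2\Big)^{-2\gamma_i}+\delta\mathcal N(W)\,,\qquad
\delta\mathcal N(W)=O(W\log^2W)\,.
\end{equation}

Integrated against $1/(w^2-u^2)$ over all $w>0$, this smooth density gives exactly $(-u^2/4)^{-\gamma_i}$. The part of the integral with $w>W$ is the first term in \eqref{eq:K}, up to terms that vanish as $W\to\infty$. With the poles held at their zeroth-order positions, the right side of \eqref{eq:K} thus equals
\begin{equation}
(-u^2/4)^{-\gamma_i}+\int_0^\infty\frac{d\,\delta\mathcal N(w)}{w^2-u^2}\,.
\end{equation}
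Integration by parts shows that the last integral converges, and that it is $O(\log^2|u|/|u|)$ at large imaginary $u$. The first-order shifts of the poles are bounded, so they add an absolutely convergent series of double poles, of size $O(1/|u|)$. The limit therefore exists and satisfies \eqref{eq:Kasym}, which proves \eqref{eq:K}.

\end{document}
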